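\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Profiles of Maximal Kolmogorov Complexity\\ in Hamming Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_x(r)$ be the largest Kolmogorov complexity in the Hamming ball of radius
$r$ around an $n$-bit string $x$. Kozachinskiy and Vereshchagin found, up to
$O(\log n)$, all possible pairs $(g_x(0),g_x(r))$. They asked whether four
properties that they had proved describe all possible functions $g_x$.

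We extend their theorem, with the same precision, to the pairs
$(g_x(r),g_x(s))$ for arbitrary radii and, outside an explicit strip of
parameters, to the triples $(g_x(0),g_x(r),g_x(s))$. The new constraint comes
from a Pl\"unnecke-type inequality for the cube. It answers their question in
the negative, even if an error of $n/100$ is allowed. We then consider all
radii at once. We show that the \emph{minimal} complexities in the balls around
$x$ determine the \emph{maximal} ones, through a Legendre transform, up to an
error $O(\C(x)/\log(n/r)+\log n)$. With this precision we characterize all the
functions $g_x$.
\end{abstract}

\section{Introduction}

Fix a length $n$ and a string $x\in\{0,1\}^n$. We write $\C$ for plain
Kolmogorov complexity, $d$ for the Hamming distance and $B_r(x)$ for the ball
of radius $r$ around $x$. This ball has $V(r)=\sum_{i\le r}\binom ni$ elements,
and we put $v(r)=\log V(r)$.

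The least complexity in $B_r(x)$ is the rate--distortion function of $x$, whose
shapes were described by Vereshchagin and Vit\'anyi~\cite{VV10}. The greatest
one,
\[
  g_x(r)\ =\ \max\{\C(y):y\in B_r(x)\},
\]
is called the \emph{complexity profile} of $x$. Buhrman, Fortnow, Newman and
Vereshchagin~\cite{BFNV} bounded it from below using Harper's
theorem~\cite{Harper66}, and Posobin and Shen~\cite{PS19} proved a counterpart
for random changes of $x$. The closest earlier work is that of Kozachinskiy and
Vereshchagin~\cite{KV}. Let $r_k$ be the least radius with $V(r_k)\ge2^{k-1}$.
Their main theorem states that, up to $O(\log n)$, a string with $\C(x)=k$ and
$g_x(r)=l$ exists if and only if
\begin{equation}\label{eq:KV}
  v(r_k+r)\ \le\ l\ \le\ \min\{n,\ k+v(r)\}.
\end{equation}
They also proved four properties of every profile $g$: (P1) it is
non-decreasing, (P2) it starts at $\C(x)$ and stays below $n+O(1)$,
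\begin{enumerate}
\item[(P3)] $g(r+a)\le g(r)+v(a)+O(\log n)$, and
\item[(P4)] $g(r)\ge v(t)+2\log n+O(1)$ implies $g(r+a)\ge v(t+a)$.
\end{enumerate}
They asked whether every function with these properties is a profile up to
$O(\log n)$, or at least up to $o(n)$.

We go beyond~\eqref{eq:KV} in two directions: to several radii with the same
precision, and to all radii with a larger error. All constants hidden in the
$O$-notation in our theorems are absolute.

\paragraph{Pointwise results.}
Our first theorem treats two arbitrary radii. Its case $r=0$ is~\eqref{eq:KV}.

\begin{theorem}\label{th:two}
Let $r\le s\le n$ and $l,m\le n$ be natural numbers. Consider the conditions
\begin{equation}\label{eq:two}
  v(r)\le l,\qquad v(r_l+s-r)\ \le\ m\ \le\ l+v(s)-v(r).
\end{equation}
\begin{enumerate}
\item[(a)] \textup{(Necessity)} If $g_x(r)=l$ and $g_x(s)=m$ for some $x$,
  then \eqref{eq:two} holds up to $O(\log n)$.
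\item[(b)] \textup{(Sufficiency)} If \eqref{eq:two} holds, then some $x$ has
  $g_x(r)=l+O(\log n)$ and $g_x(s)=m+O(\log n)$.
\end{enumerate}
\end{theorem}

Thus the increment $v(s-r)$ allowed by (P3) must be replaced by $v(s)-v(r)$,
which can be smaller by $\Omega(n)$. If $\C(x)$ is prescribed as well, a
constraint on all three values appears.

\begin{theorem}\label{th:three}
Let $1\le r\le s\le n$ and $k,l,m\le n$ be natural numbers. Consider the
conditions
\begin{gather}
  v(r_k+r)\le l\le k+v(r),\qquad v(r_l+s-r)\le m,\label{eq:old}\\
  l-v(q+r)\ \ge\ \min\{k-v(q),\ m-v(q+s)\}\quad\text{for all }q\in\N.
  \label{eq:new}
\end{gather}
\begin{enumerate}
\item[(a)] \textup{(Necessity)} If $(\C(x),g_x(r),g_x(s))=(k,l,m)$ for some
  $x$, then \eqref{eq:old} and \eqref{eq:new} hold up to $O(\log n)$.
\item[(b)] \textup{(Sufficiency)} If \eqref{eq:old} and \eqref{eq:new} hold
  and $l\le k+v(r)-r$, then for some $x$ the triple $(\C(x),g_x(r),g_x(s))$ is
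  within $O(\log n)$ of $(k,l,m)$.
\end{enumerate}
\end{theorem}

The curve $t\mapsto\mu+v(q+t)$ is the profile of a typical point in a union of
$2^\mu$ well separated balls of radius $q$; these are the examples
of~\cite{KV}. Condition~\eqref{eq:new} says that a profile lying above such a
curve at $0$ and at $s$ lies above it in between. We deduce it from a version
of Pl\"unnecke's inequality~\cite{Pl70} in which binomial coefficients replace
powers. The proof adapts the weighted separators of Petridis~\cite{Pe11}. (For
a different inequality about sets lying between two subsets of the cube, see
Ollivier and Villani~\cite{OV12}.) Part~(b) leaves out the strip
$k+v(r)-r<l\le k+v(r)$, where we do not know the answer.

\paragraph{Global results.}
Condition~\eqref{eq:new} settles the question of~\cite{KV}: some function
satisfying (P1)--(P4) is at distance more than $n/100$ from every profile
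(Proposition~\ref{prop:no}). To find out which functions are profiles, we
relate the maximal complexity to the minimal one. For $\lambda\ge0$ let
\[
  \Phi_x(\lambda)\ =\ \min_{z\in\{0,1\}^n}\{\C(z)+\lambda\,d(x,z)\}.
\]
This is a Legendre transform of the rate--distortion function of $x$.

\begin{theorem}\label{th:dual}
For every $x$ and every $1\le r\le n/2$, with $\lambda=\log(n/r)$,
\[
  \bigl(1-O(1/\lambda)\bigr)\,\Phi_x(\lambda)-O(\log n)\ \le\ g_x(r)-v(r)\ \le\
  \Phi_x(\lambda)+O(\log n).
\]
\end{theorem}

The proof repeatedly adds noise to a random string and resamples the string
from its posterior distribution. Such resampling is known from the proof of the
spread lemma~\cite{ALWZ} by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

For $1\le k\le n/2$ let $\Lambda\ge2$ be the largest integer with
$2^\Lambda/\Lambda\le n/k$. Call a function $\varphi:[0,\infty)\to[0,k]$
\emph{$k$-admissible} if it is concave and non-decreasing, and
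$\varphi(\Lambda)=k$.

\begin{theorem}\label{th:all}
Let $1\le k\le n/2$. Consider the relation
\begin{equation}\label{eq:all}
  g_x(r)\ =\ v(r)+\varphi\Bigl(\log\frac nr\Bigr)
  +O\Bigl(\frac{k}{\log(n/r)}+\log n\Bigr)
  \qquad\text{for all }1\le r\le n/2 .
\end{equation}
\begin{enumerate}
\item[(a)] \textup{(Necessity)} Every $x$ with $\C(x)=k$
  satisfies~\eqref{eq:all} for some $k$-admissible $\varphi$.
\item[(b)] \textup{(Sufficiency)} For every $k$-admissible $\varphi$, some $x$
  with $\C(x)=k+O(\log n)$ satisfies~\eqref{eq:all}.
\end{enumerate}
\end{theorem}

For radii $r=o(n)$ the error is $o(k)+O(\log n)$. For example, let $k=n^\alpha$
and $r=n^\beta$ with fixed $0<\alpha<\beta<1$. Then the interval~\eqref{eq:KV}
has length $\Theta(k)$, while the error is $O(k/\log n)$. For $k$ or $r$ of
order $n$, however, Theorem~\ref{th:all} gives no information. In that range
profiles can be far from concave (Proposition~\ref{prop:convex}).

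\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $n\ge2$. We identify strings with subsets of
$\{1,\dots,n\}$, write $\oplus$ for addition modulo $2$, and put
$B_r(A)=\bigcup_{x\in A}B_r(x)$. Symmetry of information is used with precision
$O(\log n)$; see~\cite{SUV}. A finite object is \emph{simple} if its complexity
is $O(\log n)$.

We have $\binom na\le V(a)\le(n+1)\binom na$ for $a\le n/2$, and
$v(\lfloor n/2\rfloor)\ge n-1$. Since
$\binom n{a+1}\le\frac{n-a}{a+1}V(a)$,
\begin{equation}\label{eq:ratio}
  V(a+1)/V(a)\ \le\ (n+1)/(a+1)\qquad(0\le a\le n).
\end{equation}
The sequence $v$ is non-decreasing and concave~\cite[Lemma~2]{KV}. Hence, for
$\delta,t\ge0$,
\begin{equation}\label{eq:shift}
  v(a)\le v(b)+\delta\quad\Longrightarrow\quad v(a+t)\le v(b+t)+\delta .
\end{equation}
Combining this with the lower bound in~\eqref{eq:KV}, we get for all $x,q,r$
\begin{equation}\label{eq:harper}
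  g_x(r)-v(q+r)\ \ge\ \min\{\C(x)-v(q),\,0\}-O(\log n).
\end{equation}

Shannon entropy and mutual information are denoted by $H$ and $I$. For jointly
distributed $U,U'$, Jensen's inequality gives the standard bound
\begin{equation}\label{eq:gibbs}
  \E\,2^{f(U,u')}\le1\text{ for every fixed }u'
  \quad\Longrightarrow\quad I(U:U')\ge\E f(U,U').
\end{equation}

Our constraints on profiles come from covering the set
\[
  A_{r,l}=\{x:g_x(r)\le l\},\qquad\text{for which}\qquad
  |B_r(A_{r,l})|<2^{l+1}.
\]
Given $n,r,l$ we can enumerate this set, but we cannot tell when the
enumeration is over. The following lemma, proved in Section~\ref{sec:online},
deals with this.

\begin{lemma}\label{lem:online}
Let $(F_a,w_a)$ be a simple indexed list of $2^{O(n)}$ subsets $F_a$ of a
universe of size $2^{O(n)}$, with positive rational costs $w_a$ taking at most
$n+1$ values. Let a set $A$ be enumerated by a program of length $O(\log n)$,
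and suppose that $A$ is covered by members of the list of total cost at most
$W$. Then each element of $A$ lies in some $F_a$ with
$\C(a)\le\log(W/w_a)+O(\log n)$.
\end{lemma}

\section{A fifth property of the profile}\label{sec:five}

\begin{proposition}\label{prop:five}
For every $x$, every $q\in\N$ and all $r\le s$,
\[
  g_x(r)-v(q+r)\ \ge\ \min\{\C(x)-v(q),\ g_x(s)-v(q+s)\}-O(\log n).
\]
\end{proposition}

We start with the combinatorial part. Let $t\ge1$ and $q+t\le n$, and let
$X,Y\subseteq\{0,1\}^n$ satisfy $d(x,y)\ge t$ for all $x\in X$, $y\in Y$. A
\emph{path} is a sequence $z_0,\dots,z_t$ with $z_0\in X$, $z_t\in Y$ and
$d(z_i,z_{i+1})=1$. Let $L_i$ be the set of $i$th vertices of paths. Its points
are at distance exactly $i$ from $X$, so the layers $L_i$ are disjoint. Give
each point of $L_i$ the weight $1/\binom n{q+i}$, and write $w(\cdot)$ for the
total weight of a set. A \emph{separator} is a subset of $\bigcup_iL_i$ that
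meets every path.

\begin{lemma}\label{lem:sep}
Some separator of minimal weight is contained in $L_0\cup L_t$.
\end{lemma}

Petridis~\cite{Pe11} proves this for commutative graphs with weights forming a
geometric progression. We follow his edge count. Two features of the cube allow
binomial weights: the degree comparison in Step~2 gains $1$, and every vertex
has only $n$ neighbors.

\begin{proof}
Among the separators of minimal weight, choose $Z$ minimizing
$\sum_i i\,w(Z\cap L_i)$. Suppose that $U=Z\cap L_i$ is non-empty for some
$0<i<t$, and put $j=q+i$. Let $U_-$ consist of the vertices $z_{i-1}$ of paths
with $z_0,\dots,z_{i-1}\notin Z$. Let $U_+$ consist of the vertices $z_{i+1}$
of paths with $z_{i+1},\dots,z_t\notin Z$. Every common neighbor of a point of
$U_-$ and a point of $U_+$ is in $U$, as otherwise we would get a path avoiding
$Z$.

\emph{Step 1: subsets of $U$ expand.} For $T\subseteq U$ let $N_\pm(T)$ be the
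set of neighbors of $T$ in $U_\pm$. A path that avoids $Z\setminus T$ meets $Z$
only at $z_i\in T$, so it passes through both $N_-(T)$ and $N_+(T)$. Thus
replacing $T$ in $Z$ by either of these sets gives a separator. By the choice
of $Z$, for non-empty $T$ we have $w(N_+(T))\ge w(T)$ and $w(N_-(T))>w(T)$.
That is,
\begin{equation}\label{eq:hall}
  (j+1)\,|N_+(T)|\ge(n-j)\,|T|,\qquad (n-j+1)\,|N_-(T)|>j\,|T|.
\end{equation}

\emph{Step 2: degrees.} Let $\deg_\pm(z)$ be the number of neighbors of
$z\in U$ in $U_\pm$. Suppose that $u=z\oplus\{b\}\in U_+$. For each
$z\oplus\{a\}\in U_-$, the string $z\oplus\{a,b\}$ is a common neighbor of
$z\oplus\{a\}$ and $u$, so it lies in $U$. Counting $z$ itself, $u$ has at
least $\deg_-(z)+1$ neighbors in $U$. The same holds with the signs exchanged.

\emph{Step 3: counting edges.} Let $T_h=\{z\in U:\deg_-(z)\ge h\}$. Each point
of $N_+(T_h)$ has at least $h+1$ neighbors in $U$. Counting the edges between
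$U$ and $U_+$, we obtain
\[
  \sum_{z\in U}\deg_+(z)\ \ge\ \sum_{h\ge0}|N_+(T_h)|\ \ge\
  \frac{n-j}{j+1}\sum_{h\ge0}|T_h|\ =\
  \frac{n-j}{j+1}\sum_{z\in U}(\deg_-(z)+1).
\]
Let $D_\pm$ be the average of $\deg_\pm$ over $U$. This count and the symmetric
one, which is strict by~\eqref{eq:hall}, give
\[
  (j+1)D_+\ge(n-j)(D_-+1),\qquad (n-j+1)D_->j\,(D_++1).
\]
Their sum is $D_++D_->n$. This is impossible, since $U_-$ and $U_+$ are
disjoint.
\end{proof}

\begin{lemma}\label{lem:plun}
Let $A\subseteq\{0,1\}^n$, $r\le s$ and $q+s\le n/2$. There are sets $P,Q$ with
$B_s(A\setminus P)\subseteq Q$ and
\[
  \frac{|P|}{\binom nq}+\frac{|Q|}{\binom n{q+s}}\ \le\
  (n+1)\,\frac{|B_r(A)|}{\binom n{q+r}} .
\]
\end{lemma}

\begin{proof}
Call the left-hand side the cost of $(P,Q)$, and let
$K=|B_r(A)|/\binom n{q+r}$. Note that $\binom n{q+t}\le\binom n{q+s}$ for
$t\le s$. Start with $P=\varnothing$ and $Q=B_r(A)$, at a cost of at most $K$.
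For $t=r+1,\dots,s$ in turn we enlarge $P$ and $Q$ so that
$B_t(A\setminus P)\subseteq Q$.

Before round $t$, the set $X=A\setminus P$ and the complement $Y$ of $Q$ are at
distance at least $t$. The layer $L_r$ is a separator, and its weight is at
most $K$ because $L_r\subseteq B_r(A)$. Lemma~\ref{lem:sep} gives a separator
of weight at most $K$ inside $L_0\cup L_t$. Add its two parts to $P$ and $Q$,
respectively. This completes the round and raises the cost by at most $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
If $q+s>n/2$, then $g_x(s)-v(q+s)\le O(1)$, and \eqref{eq:harper} suffices.
Otherwise let $l=g_x(r)$, and consider the enumerable set of pairs $(x',y')$
with $x'\in A_{r,l}$ and $d(x',y')\le s$. For each string $z$ we allow two
covering sets: all pairs with $x'=z$, at cost $1/\binom nq$, and all pairs with
$y'=z$, at cost $1/\binom n{q+s}$. By Lemma~\ref{lem:plun} there is a cover of
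cost at most $W$, where $\log W=l-v(q+r)+O(\log n)$.

Apply Lemma~\ref{lem:online} to the pair $(x,y)$, where $y$ is the most complex
string in $B_s(x)$. It gives $\C(x)\le\log W+v(q)+O(\log n)$ or
$\C(y)\le\log W+v(q+s)+O(\log n)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:two}(a) and~\ref{th:three}(a)]
Let $k=\C(x)$. The bounds on $l$ follow from counting and from~\eqref{eq:KV}.
The lower bound on $m$ is~\eqref{eq:KV} for the most complex string in $B_r(x)$
and the radius $s-r$. Condition~\eqref{eq:new} is
Proposition~\ref{prop:five}. Finally, $m-v(s)\le k+O(\log n)$, so the case
$q=0$ of that proposition reads $l-v(r)\ge m-v(s)-O(\log n)$.
\end{proof}

\section{Realizable values}\label{sec:real}

We now prove the sufficiency parts of Theorems~\ref{th:two}
and~\ref{th:three}. As in~\cite{KV}, we take a center $c$ from a list-decodable
code and a typical point $y$ at a given distance from it. We then place $x$
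between $c$ and $y$. These two points determine the profile of $x$ at large
radii, while $\C(x)$ can still be varied.

\begin{lemma}\label{lem:build}
Let $\mu,q,r\in\N$ satisfy $q+r\le n/2$ and $\mu+v(q+r)\le n$. There is a
non-empty set $\mathcal X$ of strings such that:
\begin{enumerate}
\item[(i)] $g_x(t)=\min\{n,\,\mu+v(q+t)\}+O(\log n)$ for all $x\in\mathcal X$
  and $t\ge r$;
\item[(ii)] if $\mu+v(q+r)-v(r)+r\le k\le\mu+v(q)$ holds up to $O(\log n)$,
  then $\C(x)=k+O(\log n)$ for some $x\in\mathcal X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof all relations involving complexities hold up to $O(\log n)$. Put
$b=q+r$, and let $b^*\ge b$ be the largest integer with $b^*\le n/2$ and
$\mu+v(b^*)\le n$. Then $\mu+v(b^*)\ge n-\log(n+1)$. By~\cite[Lemma~6]{KV}
there are $2^\mu$ centers whose balls of radius $b^*$ cover every string at
most $8n$ times. Take the first such family, and let $c$ be its most complex
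center. Then $\C(c)=\mu$, and $\C(c\mid z)=O(\log n)$ for $z\in B_{b^*}(c)$. By
symmetry of information,
\begin{equation}\label{eq:center}
  \C(z)=\mu+\C(z\mid c)\qquad\text{for }z\in B_{b^*}(c).
\end{equation}
Choose $y$ with $d(c,y)=b$ and $\C(y\mid c)\ge\log\binom nb$, and let
\[
  \mathcal X=\{x: d(c,x)=q,\ d(x,y)=r\}.
\]

(i) The upper bound holds because $B_t(x)\subseteq B_{q+t}(c)$. For the lower
bound, monotonicity lets us assume $q+t\le b^*$. Put $a=t-r$. Obtain $z$ from
$y$ by flipping $a$ positions where $y$ agrees with $c$, chosen so that
$\C(z\mid y,c)\ge\log\binom{n-b}a$. Then $z\in B_t(x)$ and
$\C(y\mid z,c)\le\log\binom{b+a}a$, whence
\[
  \C(z\mid c)\ \ge\ \log\binom nb+\log\binom{n-b}a-\log\binom{b+a}a\ =\
  \log\binom n{q+t}.
\]
Now apply~\eqref{eq:center}.

(ii) Take $x^+\in\mathcal X$ with $\C(x^+\mid y,c)\ge\log\binom bq$. We have
$\C(y\mid x^+,c)\le\log\binom{n-q}r$ and
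$\binom nb\binom bq=\binom nq\binom{n-q}r$. Hence
$\C(x^+\mid c)\ge\log\binom nq$, and $\C(x^+)\ge\mu+v(q)\ge k$.

Next, draw $\lceil n\binom nq/\binom bq\rceil$ independent random $q$-element
sets. A given $b$-element set contains none of them with probability at most
$e^{-n}$. So there is a simple family of at most this size with a member inside
every $b$-element set. Take a member $T\subseteq c\oplus y$, and let
$x^-=c\oplus T\in\mathcal X$. Since $q+r\le n/2$, we have
$\binom{n-q}r\ge2^{-r}\binom nr$, and therefore
\[
  \C(x^-)\ \le\ \mu+\log\binom nb-\log\binom{n-q}r\ \le\ \mu+v(b)-v(r)+r\ \le\ k.
\]
We can walk from $x^-$ to $x^+$ inside $\mathcal X$, changing two bits at a
time. Each step changes the complexity by $O(\log n)$, so some string on the
way is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}(b)]
If $r>n/2$, then $l,m\ge n-2$ and any $x$ will do. Otherwise let $q^*\ge0$ be
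the largest integer with $q^*+r\le n/2$ and $v(q^*+r)\le l$. Then
$v(q^*+r)\ge l-\log(n+1)$. For $0\le q\le q^*$ put
\[
  \mu_q=l-v(q+r)\ge0,\qquad \alpha(q)=\mu_q+v(q),\qquad \beta(q)=\mu_q+v(q+s).
\]
By~\eqref{eq:ratio}, $\alpha$ and $\beta$ change by $O(\log n)$ at each step.
The upper bound in~\eqref{eq:two} says that $\beta(0)\ge m$. Since
$v(q^*+r)\le v(r_l)+1$, \eqref{eq:shift} gives
$v(q^*+s)\le v(r_l+s-r)+1\le m+1$. Thus $\beta(q^*)\le m+O(\log n)$.

Let $q\le q^*$ be the largest integer with $\beta(q)\ge m$. Then
$\beta(q)=m+O(\log n)$, and Lemma~\ref{lem:build}(i) with
$\mu=\lfloor\mu_q\rfloor$ provides $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}(b)]
If $r_k+r>n/2$, then $l,m\ge n-2$, and by~\eqref{eq:harper} any string of
complexity $k+O(\log n)$ will do. Otherwise, in the notation of the previous
proof, $q^*\ge r_k$ and so $\alpha(q^*)\ge k-1$.

Condition~\eqref{eq:new} says that for each $q$ either $\alpha(q)\ge k$ or
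$\beta(q)\ge m$. As $\alpha(0)=l-v(r)\le k-r<k$, we have $\beta(0)\ge m$, and
we can choose $q$ as before. If $q<q^*$, then $\beta(q+1)<m$, so
$\alpha(q+1)\ge k$. In either case $k\le\alpha(q)+O(\log n)$. Together with the
assumption $k\ge l-v(r)+r$, this allows us to apply both parts of
Lemma~\ref{lem:build}.
\end{proof}

\section{The profile and the rate--distortion function}\label{sec:dual}

In this section we prove Theorem~\ref{th:dual}. Put $p=r/n=2^{-\lambda}$. The
main step is an analogue of the theorem for Shannon information.

\begin{lemma}\label{lem:entropy}
Let $\lambda\ge8$. Let $X$ be any random string, let $R$ be uniform in
$B_r(0^n)$ and independent of $X$, and put $G=I(X:X\oplus R)$. There is a
random string $Z$, jointly distributed with $X$, such that
\[
  I(X:Z)+\lambda\,\E\,d(X,Z)\ \le\ (1+104/\lambda)\,G .
\]
\end{lemma}

\begin{proof}
Define a Markov chain $X_0,Y_0,X_1,Y_1,\dots$ as follows. The string $X_0$ is
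distributed as $X$. We put $Y_j=X_j\oplus R_j$, where $R_j$ is a fresh copy of
$R$, and draw $X_{j+1}$ from the distribution of $X$ given $X\oplus R=Y_j$.
Both $(X_j,Y_j)$ and $(X_{j+1},Y_j)$ are distributed as $(X,X\oplus R)$. Hence
the sequence $X_0,Y_0,\dots,Y_{J-1},X_J$ keeps its distribution when read
backwards. Let $d_J=\E\,d(X_0,X_J)$ and $\Delta=8G/\lambda$.

\emph{Step 1: the chain does not travel far.} We claim that for $1\le J\le1/p$
\begin{equation}\label{eq:travel}
  I(X_0:X_J)+\tfrac12\,d_J\,(\lambda-\log J-2)\ \le\ G .
\end{equation}
Let $D=X_0\oplus X_J$, $F=\bigcup_{j<J}R_j$ and
$F'=\bigcup_{j<J}(Y_j\oplus X_{j+1})$. Then $D\subseteq F\cup F'$. Reversal
preserves $D$ and exchanges $F$ with $F'$, so $\E|D\cap F|\ge d_J/2$.

A fixed set $T$ is contained in $R_j$ with probability at most $p^{|T|}$.
Summing over the ways to distribute its elements among $R_0,\dots,R_{J-1}$, we
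get $\Pr[T\subseteq F]\le(Jp)^{|T|}$. So for every fixed set $S$
\[
  \E\,(Jp)^{-|S\cap F|}\ \le\ \sum_{T\subseteq S}(Jp)^{-|T|}\,\Pr[T\subseteq F]
  \ \le\ 2^{|S|}.
\]
As $F$ is independent of $X_0$, \eqref{eq:gibbs} yields
\[
  I(F:X_J\mid X_0)=I\bigl(F:(X_0,X_J)\bigr)\ \ge\
  (\lambda-\log J)\,\E|D\cap F|-\E|D| .
\]
On the other hand, $X_J$ is independent of $(X_0,F)$ given $Y_{J-1}$, so
\[
  I(X_0:X_J)+I(F:X_J\mid X_0)=I\bigl((X_0,F):X_J\bigr)\le I(Y_{J-1}:X_J)=G.
\]
This proves~\eqref{eq:travel}. For $J\le p^{-1/2}$ we have
$\lambda-\log J-2\ge\lambda/4$, and hence $d_J\le\Delta$.

\emph{Step 2: few flips are unlikely from both ends.} Say that the coordinate
$i$ \emph{flips} at time $j$ if $i\in X_j\oplus X_{j+1}$. Let $\xi_i(x)$ be the
probability of this event given $X_j=x$. Call the flip \emph{$\delta$-rare} if
both $\xi_i(X_j)\le\delta$ and $\xi_i(X_{j+1})\le\delta$. Let $\sigma(\delta)$
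be the expected number of $\delta$-rare flips at any one time. We claim that
\begin{equation}\label{eq:rare}
  \sigma(\delta)\le3\sqrt\delta\,\Delta\qquad(p\le\delta\le1).
\end{equation}
For $j\ne j'$ we have
\[
  \Pr[\text{$i$ flips at $j$ and has a $\delta$-rare flip at $j'$}]\ \le\
  \delta\,\Pr[\text{$i$ flips at $j$}].
\]
For $j<j'$ this follows by conditioning on $X_0,\dots,X_{j'}$, and for $j>j'$
by reversal. A coordinate that flips exactly once at the times $0,\dots,J-1$
belongs to $X_0\oplus X_J$. Therefore
$d_J\ge J\sigma(\delta)-J^2\delta\,d_1$. Take $J=\lfloor\delta^{-1/2}\rfloor$.
By Step~1, $\sigma(\delta)\le\Delta/J+J\delta\Delta$, which
gives~\eqref{eq:rare}.

\emph{Step 3: a point halfway between $X_0$ and $X_1$.} Put
\[
  T=\{i\in X_0\oplus X_1:\ \xi_i(X_0)\ge\xi_i(X_1),\ \xi_i(X_0)>p\},\qquad
  Z=X_0\oplus T .
\]
Define $T'$ in the same way with $X_0$ and $X_1$ exchanged. Every flip at time
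$0$ outside $T\cup T'$ is $p$-rare, so $2\,\E|T|\ge d_1-\sigma(p)$. Hence
\[
  \E\,d(X_1,Z)\ =\ d_1-\E|T|\ \le\ \tfrac12\bigl(d_1+\sigma(p)\bigr).
\]
We bound $H(T\mid X_0)$ by the cross-entropy with the distribution that
includes each $i$ independently with probability $\xi_i(X_0)/2$. Since
$-\log(1-\xi/2)\le\xi$ on $[0,1]$ and $\E\sum_i\xi_i(X_0)=d_1$,
\[
  H(T\mid X_0)\ \le\ 2d_1+\E\sum_{i\in T}\log\frac1{\xi_i(X_0)}\ \le\
  2d_1+\int_0^\lambda\sigma(2^{-t})\,dt\ \le\ 11\Delta .
\]
The second inequality holds because each term of the sum is below $\lambda$,
and a term that is at least $t$ comes from a $2^{-t}$-rare flip. The third one
uses~\eqref{eq:rare}.

Finally, $I(X_1:Z)\le I(X_0:X_1)+H(T\mid X_0)$. By~\eqref{eq:travel} with
$J=1$,
\[
  I(X_1:Z)+\lambda\,\E\,d(X_1,Z)\ \le\
  G+d_1+11\Delta+\tfrac32\lambda2^{-\lambda/2}\Delta\ \le\ G+13\Delta .
\]
As $X_1$ is distributed as $X$, the lemma follows.
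\end{proof}

\begin{lemma}\label{lem:cover}
Let $\lambda\ge8$, and give every ball of radius $q\le n$ the cost
$2^{\lambda q}=(n/r)^q$. Every non-empty $A\subseteq\{0,1\}^n$ can be covered
by balls of total cost at most
\[
  (n+1)^2\,\bigl(|B_r(A)|/V(r)\bigr)^{1+104/\lambda}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the least cost of a fractional cover of $A$ by balls. By linear
programming duality, $A$ carries a measure of total mass $W$ that gives each
ball of radius $q$ mass at most $2^{\lambda q}$. Normalize it, and let $X$ have
the resulting distribution. Summing over the $n+1$ possible distances, we get
$\E\,2^{-\lambda d(X,z)}\le(n+1)/W$ for every fixed $z$. By~\eqref{eq:gibbs},
every $Z$ satisfies
\[
  I(X:Z)+\lambda\,\E\,d(X,Z)\ \ge\ \log\frac W{n+1}.
\]
Apply this to $Z$ from Lemma~\ref{lem:entropy}, where
$G=H(X\oplus R)-v(r)\le\log(|B_r(A)|/V(r))$. It remains to recall that the
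greedy algorithm finds a cover whose cost is at most $1+\ln|A|\le n+1$ times
the fractional optimum~\cite{Ch79}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
\emph{The upper bound.} If $d(x,z)=q$, then $B_r(x)\subseteq B_{q+r}(z)$, so
$g_x(r)\le\C(z)+v(q+r)+O(\log n)$. By concavity and~\eqref{eq:ratio},
$v(q+r)\le v(r)+\lambda q$.

\emph{The lower bound.} Counting gives $g_x(r)\ge v(r)-1$, which settles the
case $\lambda<8$. Otherwise let $l=g_x(r)$, and apply Lemmas~\ref{lem:cover}
and~\ref{lem:online} to $A_{r,l}$. We obtain a ball $B_q(z)$ containing $x$
with
\[
  \C(z)+\lambda q\ \le\ (1+104/\lambda)\bigl(l+1-v(r)\bigr)+O(\log n).
\]
The left-hand side is at least $\Phi_x(\lambda)$.
\end{proof}

\section{The attainable profiles}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{th:all}(a)]
The function $\Phi_x$ is a minimum of non-decreasing affine functions, so it is
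concave and non-decreasing. Its values lie in $[0,k]$. If $d(x,z)=q$, then
$k\le\C(z)+\log\binom nq+O(\log n)$, while
$\binom nq2^{-\lambda q}\le(1+2^{-\lambda})^n$. Therefore
\[
  k-\Phi_x(\lambda)\ \le\ 2n\,2^{-\lambda}+O(\log n).
\]
For $\lambda\ge\Lambda$ the maximality of $\Lambda$ gives
$n/k<2^{\lambda+1}/(\lambda+1)$, so the right-hand side is
$O(k/\lambda+\log n)$. Put
\[
  \varphi(\lambda)=\min\{k,\ \Phi_x(\lambda)+k-\Phi_x(\Lambda)\}.
\]
This function is $k$-admissible. It exceeds $\Phi_x(\lambda)$ by
$k-\Phi_x(\max\{\lambda,\Lambda\})=O(k/\lambda+\log n)$.
Now~\eqref{eq:all} follows from Theorem~\ref{th:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(b)]
For $1\le\lambda\le\log n$ write $\eta=k/\lambda+\log n$. By
Theorem~\ref{th:dual}, we need $x$ with
$\Phi_x(\lambda)=\varphi(\lambda)+O(\eta)$ for all such $\lambda$.

\emph{The construction.} Put $a_1=\lfloor\varphi(1)\rfloor$ and
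$a_j=\lfloor\varphi(j)-\varphi(j-1)\rfloor$ for $j\ge2$. This sequence is
non-increasing and vanishes for $j>\Lambda$. For each $j$, take $a_j-a_{j+1}$
blocks of $2^j$ positions. Write $2^{j_b}$ for the length of the block $b$, and
put
\[
  \psi(\lambda)=\sum_b\min\{j_b,\lambda\},\qquad k'=\sum_bj_b .
\]
At a positive integer $j$ we have
$\psi(j)=a_1+\dots+a_j\in[\varphi(j)-\Lambda,\varphi(j)]$. In particular
$k-\Lambda\le k'\le k$; note that $\Lambda=O(\log n)$. By concavity, both
$\varphi$ and $\psi$ change by at most $k/\lfloor\lambda\rfloor$ between
$\lfloor\lambda\rfloor$ and $\lambda$. Hence
$\psi(\lambda)=\varphi(\lambda)+O(\eta)$.

The total length of the blocks is at most $k'2^\Lambda/\Lambda\le n$, so we can
place them one after another. Let $A$ be the set of the $2^{k'}$ strings with
exactly one $1$ in each block and zeros elsewhere. It is specified by $n$ and a
partition of the integer $k'$. There are $2^{O(\sqrt k)}$ such partitions, and
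$\sqrt k\le k/\lambda+\lambda$, so $\C(A)=O(\sqrt k+\log n)=O(\eta)$.

The first string of $A$ has complexity at most $k+O(\log n)$, and some string
of $A$ has complexity at least $k'$. Passing from one to the other block by
block, we meet a string $x\in A$ with $\C(x)=k+O(\log n)$.

\emph{The upper bound.} Obtain $z$ from $x$ by filling the blocks with
$j_b>\lambda$ with zeros. Each of them adds $1$ to $d(x,z)$, and each other
block is described by $j_b$ bits. So
$\Phi_x(\lambda)\le\psi(\lambda)+O(\eta)$.

\emph{The lower bound.} Fix any $z$, put $q=d(x,z)$, and let $X$ be uniform in
$A$. The blocks of $X$ are independent, and $X$ agrees with $z$ on the block
$b$ with probability at most $2^{-j_b}$. Thus
\[
  \E\,2^{-\lambda d(X,z)}\ \le\ \prod_b\bigl(2^{-j_b}+2^{-\lambda}\bigr)\ =\
  2^{-\psi(\lambda)}\prod_b\bigl(1+2^{-|j_b-\lambda|}\bigr).
\]
The number $\log(1+2^{-|j-\lambda|})$ is at most $1$ for $j\ge\lambda/2$, and
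it is $O(2^{-\lambda/2})$ for $1\le j<\lambda/2$. In both cases it is
$O(j/\lambda)$, so the last product is $2^{O(k/\lambda)}$. It follows that
$\log|A\cap B_q(z)|\le k'+\lambda q-\psi(\lambda)+O(\eta)$. Describing $x$ by
$z$, $A$, $q$ and its index in this intersection, we get
\[
  k\ \le\ \C(z)+k'+\lambda q-\psi(\lambda)+O(\eta).
\]
As $k'\le k$ and $z$ was arbitrary,
$\Phi_x(\lambda)\ge\psi(\lambda)-O(\eta)$.
\end{proof}

We finish with two examples at radii of order $n$. The first answers the
question of~\cite{KV}.

\begin{proposition}\label{prop:no}
For every sufficiently large $n$ divisible by $100$, the function
\[
  g(r)=\max\bigl\{v(n/10+r),\ \min\{n,\,n/5+v(r)\}\bigr\}
\]
satisfies \textup{(P1)--(P4)}, but $\max_r|g_x(r)-g(r)|>n/100$ for every $x$.
\end{proposition}

\begin{proof}
Both functions under the maximum satisfy (P1)--(P4), by the inequality
$v(a+b)\le v(a)+v(b)$ and by~\eqref{eq:shift}. These properties are preserved
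by taking maxima.

For fixed $\rho\le1/2$ we have $v(\rho n)=h(\rho)n+O(\log n)$, where $h$ is the
binary entropy. Take $q=0.08n$, $r=0.1n$ and $s=0.2n$. Up to $O(\log n)$,
\begin{align*}
  g(0)-v(q)&=\bigl(h(0.1)-h(0.08)\bigr)n>0.066\,n,\\
  g(r)-v(q+r)&=\bigl(h(0.2)-h(0.18)\bigr)n<0.042\,n,\\
  g(s)-v(q+s)&=\bigl(0.2+h(0.2)-h(0.28)\bigr)n>0.066\,n.
\end{align*}
So every function within $n/100$ of $g$ violates
Proposition~\ref{prop:five}.
\end{proof}

The function $g$ is not concave, and one might suspect that this alone rules it
out. The second example shows that profiles need not be concave.

\begin{proposition}\label{prop:convex}
For infinitely many $n$ there are a string $x$ and a radius $t$ with
\[
  g_x(3t)\ \le\ \tfrac12\bigl(g_x(2t)+g_x(4t)\bigr)-\Omega(n).
\]
\end{proposition}

\begin{proof}
\emph{A set system.} Let $D=10^4$. For infinitely many $N=4t$ there is a
$D$-regular bipartite graph with parts of size $N$ and second eigenvalue at
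most $2\sqrt D=D/50$~\cite{MSS}. By the expander mixing lemma, any $aN$ left
vertices and $bN$ right vertices are joined by at least $(ab-1/50)DN$ edges.
Take the first $D$-regular bipartite graph with the latter property.

Let $S$ consist of its edges and of $D/2$ extra points for each right vertex.
Split the left vertices into $N/2$ pairs. Each pair gives a subset of $S$ of
the \emph{first kind}: its $2D$ edges. Each right vertex gives a subset of the
\emph{second kind}: its edges and its extra points. Let $u(r)$ be the largest
size of a union of at most $r$ of these $3N/2$ sets. Then $u(2t)=DN$ and
$u(4t)=\frac32DN$.

A choice of at most $3t$ sets uses fractions $a$ and $b$ of the two kinds, with
$a/2+b\le3/4$. Their union has at most $(a+\frac32b-ab+\frac1{50})DN$ points.
The expression $a+\frac32b-ab$ increases with $b$. On the line $b=3/4-a/2$ it
is convex in $a$ and equals $9/8$ at $a=0$ and $a=1$. Hence
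\[
  u(3t)\ \le\ \bigl(\tfrac98+\tfrac1{50}\bigr)DN\ \le\
  \tfrac12\bigl(u(2t)+u(4t)\bigr)-1000N .
\]

\emph{A linear code.} Form a matrix $M$ by listing as columns, for each of our
sets, all vectors of $\mathbb F_2^S$ supported in it. It has $n=\Theta(N)$
columns. The set $\Sigma_r=\{Me:|e|\le r\}$ consists of the vectors supported
in a union of at most $r$ sets. Thus $u(r)\le\log|\Sigma_r|\le u(r)+3N/2$.

Let $k=\dim\ker M$, and take $x\in\ker M$ with $\C(x)\ge k$. It suffices to
show that
\[
  g_x(r)=k+\log|\Sigma_r|+O(\log n).
\]
The upper bound holds because $B_r(x)\subseteq M^{-1}(\Sigma_r)$. For the lower
bound, choose $y\in\Sigma_r$ with $\C(y\mid x)\ge\log|\Sigma_r|-1$, and let $e$
be the first string with $|e|\le r$ and $Me=y$. From $x\oplus e$ we can compute
$y$, then $e$, and then $x$. So $\C(x\oplus e)\ge\C(x,y)-O(\log n)$, and
symmetry of information completes the proof.
\end{proof}

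\section{Open questions}\label{sec:open}

We do not have a full description of the profiles when $\C(x)$ or the radii are
of order $n$. \emph{Which functions equal $g_x+o(n)$ for some $x$?} They must
satisfy Proposition~\ref{prop:five}, but by Proposition~\ref{prop:convex} they
need not be concave. A first step would be to settle the strip
$k+v(r)-r<l\le k+v(r)$ left out of Theorem~\ref{th:three}(b).

Another question concerns Theorem~\ref{th:all}: does a finer description of the
profiles remove the error term $k/\log(n/r)$?

\section{The proof of Lemma~\ref{lem:online}}\label{sec:online}

We use the following theorem of Alon, Awerbuch, Azar, Buchbinder and
Naor~\cite{AAABN}. Suppose that a universe of size $N$ and $M$ of its subsets,
with positive costs, are known in advance, and that some elements arrive one at
a time. Then a deterministic strategy can cover each element on arrival, never
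discarding a chosen set, at a total cost at most $O(\log M\log N)$ times that
of the cheapest cover of the elements that have arrived.

In our setting this factor is $O(n^2)$. There are finitely many strategies and
finitely many sequences of distinct arrivals. So a strategy with the best
factor can be found by exhaustive search, and it is simple. Run it on the
enumeration of $A$. For each value $w$ it chooses at most $O(n^2)W/w$ sets of
cost $w$. The index $a$ of a chosen set is determined by the list, the
enumerating program, the value $w_a$ (one of at most $n+1$), and the position
of the set among the chosen sets of that cost. This description has
$\log(W/w_a)+O(\log n)$ bits.\qed

\end{document}
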